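\documentclass[a4paper]{amsart}

\usepackage{enumerate,amssymb,amsmath,amsthm,tikz}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Index}{\operatorname{index}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\rib}[1]{(#1)^\infty}
\newcommand{\hw}{\hat{w}}
\newcommand{\any}{{\bullet}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Decoration invariants without pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of de Carvalho and Hall states that the pseudo-Anosov horseshoe
braid types with a given lone decoration are totally ordered by forcing, and
describes which of them are forced by an arbitrary horseshoe periodic orbit. A
short proof of this theorem is given, in which both the presence and the
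absence of forcing are read off from the fixed point indices of four periodic
orbits.
\end{abstract}

\maketitle

\section{Introduction}

Some periodic orbits of a disk homeomorphism cannot exist without others. This
dependence is recorded by Boyland's {\em forcing order} on braid
types~\cite{Boy}, whose restriction to the orbits of Smale's horseshoe limits
the ways in which a horseshoe can be built up in a family of homeomorphisms.

Apart from some well understood exceptions, a horseshoe orbit~$P^w_q$ is
specified by a rational {\em height}~$q$ and a word~$w$, its {\em decoration}.
De Carvalho and Hall conjectured~\cite{frhbt} that the orbits of each
decoration form a chain in the forcing order, and confirmed this for the star
decorations using train tracks~\cite{Stars}. In~\cite{Dec} they proved it for
the pseudo-Anosov orbits of every {\em lone} decoration, that is, whenever the
four orbits~$P^w_q$ share their braid type with no other horseshoe orbit. They
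also gave a formula for the height~$r^w(R)$ above which the chain is forced by
a given horseshoe orbit~$R$.

The proof in~\cite{Dec} has two independent halves. Forcing is obtained from
the Asimov-Franks theorem~\cite{AF,Unremovable}, together with a construction
of isotopies which connect one orbit to another. Its absence is obtained from
pruning theory~\cite{Pruning}, applied to specially constructed disks. The
ordering of the chain needs a further analysis of the codes, and decorations
with an even and an odd number of~$1$s are treated separately.

\bigskip

The purpose of this paper is to give a simpler proof. The four orbits~$P^w_q$
differ in two symbols, so they can be placed at the corners of a square, and
their indices alternate in sign around it. The argument has three steps.
\begin{itemize}
\item Along each edge of the square, the linking number with~$R$ changes by the
  number of points of~$R$ in a certain disk. If there are none, then the two
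  orbits are Nielsen equivalent in the complement of~$R$.
\item If this happens on two opposite edges then the indices cancel, and
  (provided that its period is large) $P^w_q$ is not forced. Only homotopies of
  paths are involved, so no isotopy has to be constructed.
\item Otherwise there are two different linking numbers at which the indices do
  not cancel. Brouwer's lemma shows that orbits can be lost by collapse onto a
  fixed point at only one of them, so $P^w_q$ is forced.
\end{itemize}
The last step puts no restriction on the period of~$R$, so the ordering of the
chain becomes a special case of the formula for~$r^w$. The parity of~$w$ causes
no division into cases. The method also usually decides the case $q=r^w(R)$,
which is left open in~\cite{Dec}.

No result of~\cite{Dec} is assumed, but several of its ideas are retained: the
disks and linking numbers of Lemma~\ref{lem:flip}, the symbolic comparison in
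Lemma~\ref{lem:read}, and the use of prime periods in Lemma~\ref{lem:dense}.
Linking numbers of saddle-node pairs were applied to horseshoe forcing earlier
in~\cite{MLSG}. The Nielsen theory used here follows established lines.
Lemma~\ref{lem:persist} is a variant of the Asimov-Franks theorem, Brouwer's
lemma is applied to lifts as in Boyland's work~\cite{Stab}, and
Theorem~\ref{thm:nielsen} is a coarse form of the characterizations of
persistent and forced orbits due to Boyland~\cite{Stab} and to Jiang and
Zheng~\cite{JZ}.

\bigskip

Section~\ref{sec:background} recalls what is needed in order to state the
theorem, which is done in Section~\ref{sec:results}. A general test for forcing
is derived in Section~\ref{sec:nielsen} and applied to the horseshoe in
Section~\ref{sec:proof}. An example is worked in Section~\ref{sec:example}.

\section{Horseshoe orbits, heights, and decorations}
\label{sec:background}

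The material in this section is standard, and fuller accounts can be found
in~\cite{Boy,frhbt,Ha}. Homeomorphisms always preserve orientation, and periods
are least periods.

\subsection{The horseshoe and its symbolic dynamics}

Let $S\subset\Int D^2$ be a square with a half disk, or {\em cap}, attached to
each vertical side, and let $H_0$ and~$H_1$ be disjoint vertical strips along
its left and right sides. The horseshoe $F\colon D^2\to D^2$ maps $H_0$
and~$H_1$ affinely onto a lower and an upper horizontal strip crossing~$S$,
expanding horizontally and contracting vertically. It preserves the directions
of both axes on~$H_0$ and reverses both on~$H_1$. The rest of~$S$ is sent to a
bend in the right cap, and both caps are sent into the left cap, which contains
a sink~$o$. The map is extended over~$D^2$ in such a way that $o$ is the only
periodic point outside $\Lambda=\bigcap_{i\in\Z}F^i(S)$. A {\em horseshoe
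orbit} is a periodic orbit in~$\Lambda$.

A point $x\in\Lambda$ is identified with its itinerary $(x_i)_{i\in\Z}$, where
$F^i(x)\in H_{x_i}$. Its {\em forward} and {\em backward sequences} are
$x_0x_1\ldots$ and $x_{-1}x_{-2}\ldots$. A word in the symbols $0$ and~$1$ is
{\em even} or {\em odd} according to its number of~$1$s. In the {\em unimodal
order} on $\{0,1\}^\N$, two distinct sequences satisfy $s\prec t$ if the initial
word of~$s$ which ends at their first disagreement is even. Points of~$\Lambda$
are ordered from left to right by their forward sequences, and from bottom to
top by their backward sequences.

Given a word~$u$, write $|u|$ for its length, $\hat u$ for its reverse, and
$\breve u$ and~$\tilde u$ for the results of changing its first and its last
symbol. The even words obtained by adding one symbol at its start and at its
end are ${}^+u$ and~$u^+$. The periodic point with forward sequence
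$u^\infty=uuu\ldots$ is denoted~$\ol u$. It is a saddle of~$F^{|u|}$, with
positive eigenvalues if $u$ is even and negative eigenvalues if $u$ is odd. Its
fixed point index is therefore $-1$ in the first case and $+1$ in the second.

\subsection{Braid types}

The {\em braid type} of a periodic orbit~$P$ of a homeomorphism $g\colon D^2\to
D^2$ is the isotopy class of~$g$ relative to~$P$, taken up to conjugacy. If
$P\subset\partial D^2$ then a collar is attached first, and the braid type is
of finite order. Every braid type is of finite order, reducible, or
pseudo-Anosov~\cite{Thurston}, and one of prime period cannot be reducible. One
braid type {\em forces} another, written~$\ge$, if every homeomorphism with an
orbit of the first type has an orbit of the second. This is a partial
order~\cite{Boy}. In such relations a horseshoe orbit stands for its braid type.

\subsection{Height and decoration}

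For a rational $q=m/n\in(0,1/2]$ in lowest terms, let $c_q=s_0s_1\ldots s_n$,
where $s_i=1$ exactly when the open interval $((i-1)q,(i+1)q)$ contains an
integer. This word is a palindrome beginning with~$10$. The {\em
height}~\cite{Ha} of $s\in\{0,1\}^\N$ is the number $q(s)\in[0,1/2]$ such that
$s\prec\rib{c_q0}$ for all rational $q<q(s)$, and $s\succ\rib{c_q0}$ for all
rational $q>q(s)$. It follows that
\begin{equation}
\label{eq:monotone}
q(s)<q(t)\quad\implies\quad s\succ t\quad\implies\quad q(s)\le q(t).
\end{equation}
The sequences $0^\infty$ and $1^\infty$ have height~$1/2$. Since
$c_{1/n}=10^{n-1}1$, every periodic sequence has positive height.

The {\em code} of a horseshoe orbit is the shortest word~$c$ for which $\ol c$
is its rightmost point, and its {\em height} is $q(c^\infty)$. The {\em
scope}~$q_w$ of a possibly empty word~$w$ is the height of the orbit of
$\ol{10w0}$. The following facts about these notions will be used.

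\begin{lem}
\label{lem:known}
\mbox{}
\begin{enumerate}[a)]
\item If $q\in(0,q_w)\cap\Q$, then the words $c_q\,i\,w\,j$ with
  $i,j\in\{0,1\}$ are the codes of four orbits of height~$q$~\cite{frhbt}.
  These orbits have the same braid type~\cite{conj}.
\item The orbits of $\ol{u}$ and $\ol{\hat u}$ have the same
  height~\cite[Lemma~3.8]{Ha}.
\item A horseshoe orbit of finite order braid type and height $m/n<1/2$ has
  period~$n$~\cite{HoWi,Ha}.
\end{enumerate}
\end{lem}

Any one of the four orbits in~a) is denoted~$P^w_q$, and is said to have {\em
decoration}~$w$. Its period is $n+|w|+3$, where $q=m/n$. By~b), $q_{\hw}=q_w$,
and so~a) gives
\begin{equation}
\label{eq:heights}
q\bigl(\rib{c_q\,i\,w\,j}\bigr)=q\bigl(\rib{c_q\,i\,\hw\,j}\bigr)=q
\qquad(0<q<q_w).
\end{equation}
The decoration~$w$ is {\em lone} if, for each $q\in(0,q_w)\cap\Q$, no horseshoe
orbit other than these four has the braid type of~$P^w_q$.

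\section{Statement of results}
\label{sec:results}

The invariant~$r^w$ of~\cite{Dec} is computed from the occurrences of certain
words in the bi-infinite itinerary of an orbit. Given an occurrence, let~$f$ be
the sequence which follows it, and let~$b$ be the sequence which precedes it,
read from right to left. Each $\any$ below stands for an arbitrary symbol.

\begin{defn}
\label{defn:rw}
Let $w$ be a word and $R$ be a horseshoe orbit.
\begin{itemize}
\item $\lambda^w(R)$ is the least of $q_w$ and the numbers $\max(q(b),q(f))$,
  taken over the occurrences in~$R$ of $\any w\any$.
\item $\mu^w(R)$ is the least of $q_w$ and the numbers $q(f)$, taken over the
  occurrences of $\breve z\any$, where $z$ is a non-empty even final subword
  of~${}^+w$.
\item $\nu^w(R)$ is the least of $q_w$ and the numbers $q(b)$, taken over the
  occurrences of $\any\tilde z$, where $z$ is a non-empty even initial subword
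  of~$w^+$.
\end{itemize}
Then $r^w(R)=\min\bigl(\lambda^w(R),\max(\mu^w(R),\nu^w(R))\bigr)\in(0,q_w]$.
\end{defn}

Let $\Q^w$ be the set of $q\in(0,q_w)\cap\Q$ for which $P^w_q$ has
pseudo-Anosov braid type.

\begin{lem}
\label{lem:dense}
Every open interval $J\subseteq(0,q_w)$ contains elements of~$\Q^w$ with
arbitrarily large denominators.
\end{lem}

\begin{proof}
By inclusion and exclusion, $J$ contains at least $|J|\varphi(n)-\tau(n)$
reduced fractions~$m/n$, where $\varphi$ is Euler's function and $\tau(n)$ is
the number of divisors of~$n$. This is positive for all large~$n$, because
$\varphi(n)/\tau(n)\to\infty$. Choose a large~$n$ with $n+|w|+3$ prime. Then
$P^w_{m/n}$ is not reducible, and it is not of finite order by
Lemma~\ref{lem:known}~c).
\end{proof}

The theorem to be proved is the following.

\begin{thm}[de Carvalho and Hall]
\label{thm:main}
Suppose that $w$ is lone.
\begin{enumerate}[a)]
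\item For $q,q'\in\Q^w$, the relation $P^w_q\ge P^w_{q'}$ holds if and only if
  $q\le q'$.
\item Let $R$ be a horseshoe orbit and $q\in\Q^w$. Then $R\ge P^w_q$ if
  $q>r^w(R)$, and $R\not\ge P^w_q$ if $q<r^w(R)$. Consequently
  \[r^w(R)=\sup\{q\in\Q^w\,:\,R\not\ge P^w_q\},\]
  which depends only on the braid type of~$R$.
\end{enumerate}
\end{thm}

\section{Nielsen classes, Brouwer's lemma, and forcing}
\label{sec:nielsen}

Throughout this section $\beta$ is a pseudo-Anosov braid type of period~$N$,
and $R$ is a horseshoe orbit of period $M\ge2$ whose braid type is not~$\beta$.
Write $X=D^2\setminus R$, and let $\pi\colon\widetilde X\to X$ be the universal
cover.

\subsection{Persistence under isotopy}

Let $g$ be isotopic to~$F$ rel.~$R$. Two fixed points of~$g^N$ in~$X$ are {\em
Nielsen equivalent} if they are joined by a path~$\gamma$ in~$X$ which is
homotopic in~$X$ to $g^N\gamma$, with fixed endpoints. The equivalence classes,
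called simply the {\em classes} of~$g$, are the non-empty sets $\pi(\Fix G)$,
where $G$ is a lift of $g^N|_X$ to~$\widetilde X$~\cite{Jiang}. Given such a
set~$K$, let $K^\beta$ consist of the points of~$K$ whose orbits have braid
type~$\beta$.

Two classical results are required. The first is {\em Brouwer's lemma}: an
orientation-preserving homeomorphism of the plane with a periodic point has a
fixed point (see~\cite{Franks}). The second is the {\em homotopy invariance of
the index}~\cite[Chapter~I]{Jiang}: if $\{h_t\}$ is a homotopy of self-maps
of~$D^2$, and $Z$ is open and closed in $\{(x,t):h_t(x)=x\}$, then the index of
$h_t$ on the slice $\{x:(x,t)\in Z\}$ is defined and does not depend on~$t$.

\begin{lem}
\label{lem:persist}
Let $\{g_t\}$ be an isotopy rel.~$R$, let $\{G_t\}$ be a continuous family of
lifts of the maps $g_t^N|_X$, and write $K_t=\pi(\Fix G_t)$. Suppose that
$K_0^\beta\ne\emptyset$ and that $K_0$ contains no fixed point of~$g_0$. Then
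no~$K_t$ contains a fixed point of~$g_t$, and $\Index(K_t^\beta,g_t^N)$ is
defined and independent of~$t$.
\end{lem}

\begin{proof}
Suppose that some $K_s$ contains a fixed point of~$g_s$, and let $\tilde
z\in\Fix G_s$ lie over it. Let $\{\tilde g_t\}$ be the lift of the isotopy for
which $\tilde g_s$ fixes~$\tilde z$. The equation $\tilde g_t^N=G_t$ holds for
$t=s$, since both sides fix~$\tilde z$, and hence holds for all~$t$. As
$K_0^\beta$ is non-empty and disjoint from~$\partial D^2$, the map $\tilde g_0$
has a periodic point in $\Int\widetilde X$, which is a plane. By Brouwer's lemma
it has a fixed point. This projects to a fixed point of~$g_0$ in~$K_0$,
contrary to hypothesis.

It remains to show that $Z=\{(x,t):x\in K_t^\beta\}$ is open and closed in
$Y=\{(x,t):g_t^N(x)=x\}$. By continuity, the truth of the statement $x\in K_t$
is locally constant on the open subset of~$Y$ where $x\notin R$, and the braid
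type of the orbit of~$x$ is locally constant on the open subset where $x$ has
period~$N$. Thus $Z$ is open.

Let $(x,t)$ be the limit of points $(x_k,t_k)\in Z$, and let $d$ be the period
of~$x$ under~$g_t$. If $1<d<N$, take small disjoint disks centred on the points
of the orbit of~$x$. For large~$k$, each contains $N/d$ points of the orbit
of~$x_k$, all close to its centre. The boundary circles are then permuted
by~$g_{t_k}$ up to isotopy in the complement of that orbit, which is impossible
because $\beta$ is not reducible. So either $d=1$, or $d=N$ and the orbit
of~$x$ has type~$\beta$. In neither case can $x$ belong to~$R$, and therefore
$x\in K_t$. The first paragraph now excludes $d=1$, so that $(x,t)\in Z$.
\end{proof}

\begin{defn}
A class~$K$ of~$g$ is {\em $\beta$-essential} if it contains no fixed point
of~$g$, and $\Index(K^\beta,g^N)\ne0$.
\end{defn}

Lemma~\ref{lem:persist}, applied to a constant isotopy, shows that this index
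is defined. Applied to an arbitrary isotopy, it shows that {\em if one
homeomorphism isotopic to~$F$ rel.~$R$ has a $\beta$-essential class, then they
all do}.

\subsection{A test for forcing}

The next statement describes the outermost component of the Nielsen-Thurston
representative~\cite{Thurston}. The assertion about Nielsen classes can be
found in~\cite[Lemma~1.1(b) and Proposition~1.5]{Stab}; see also~\cite{JG}.

\begin{thm}[Nielsen-Thurston]
\label{thm:NT}
There is a homeomorphism~$\phi$, isotopic to~$F$ rel.~$R$, which cyclically
permutes $d\ge2$ disjoint closed disks whose union~$U$ contains~$R$, and which
is either of finite order or pseudo-Anosov outside~$U$. Here $d$ divides~$M$,
and the disks may degenerate to the points of~$R$. In the pseudo-Anosov case,
each fixed point of~$\phi^N$ in $\Int D^2\setminus U$ has non-zero index and is
the only point in its class.
\end{thm}

\begin{thm}
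\label{thm:nielsen}
If $F$ has a $\beta$-essential class then $R\ge\beta$. The converse is true
provided that $N$ does not divide~$M$.
\end{thm}

\begin{proof}
Any homeomorphism having an orbit with the braid type of~$R$ is conjugate to a
map~$g$ isotopic to~$F$ rel.~$R$ (if necessary after attaching a collar, which
adds only orbits of finite order type). If $F$ has a $\beta$-essential class
then so does~$g$, and in particular $g$ has an orbit of type~$\beta$.

For the converse, suppose that $R\ge\beta$, so that $\phi$ has an orbit~$Q$ of
type~$\beta$. If $Q$ were contained in~$U$, then $d$ would divide~$N$. Moreover
$d\ne N$, as $N$ does not divide~$M$, so the disks would show $\beta$ to be
reducible. Hence $Q$ lies outside~$U$. Since $\beta$ is not of finite order,
$Q$ avoids~$\partial D^2$ and $\phi$ is pseudo-Anosov outside~$U$. Each point
of~$Q$ therefore constitutes a $\beta$-essential class of~$\phi$, and it
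follows that $F$ has a $\beta$-essential class.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

Fix a lone decoration~$w$ and a height $q\in\Q^w$. Let $P_{ij}$ be the orbit of
code $c_q\,i\,w\,j$, and let $\beta$ and~$N$ be the braid type and period of
these four orbits. Until the final proof, $R$, $M$, and~$X$ are as in
Section~\ref{sec:nielsen}.

\subsection{Linking numbers}

Regard paths as $1$-chains, and for a loop~$\alpha$ in~$X$ let $\omega(\alpha)$
be the sum of its anticlockwise winding numbers about the points of~$R$. Since
$F$ permutes these points, $\omega(F\alpha)=\omega(\alpha)$. The {\em linking
number} of a fixed point $x\in X$ of~$F^N$ can therefore be defined by
\[L(x)=\omega(F^N\gamma-\gamma),\]
where $\gamma$ is any path in~$X$ from the sink~$o$ to~$x$. Replacing $\gamma$
with $F\gamma$ shows that $L$ is constant on orbits. If instead $\gamma$ is a
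path from $x$ to another such point~$y$, then
\begin{equation}
\label{eq:difference}
L(y)-L(x)=\omega(F^N\gamma-\gamma),
\end{equation}
so $L$ is also constant on classes.

\begin{lem}
\label{lem:positive}
$L(o)=L(\ol0)=0$, and $L(x)>0$ if $x$ is not a fixed point of~$F$.
\end{lem}

\begin{proof}
Clearly $L(o)=0$. For periodic $y\in\Lambda\setminus R$, let $\gamma_y$ be a
path which goes from~$o$ through the left cap to the bottom left corner of~$S$,
then along the bottom of~$S$, and then vertically up to~$y$. Write
$\ell(y)=\omega(F\gamma_y-\gamma_{F(y)})$. By telescoping,
\[L(x)=\sum_{k=0}^{N-1}\ell(F^k(x))\qquad(x\in\Lambda).\]
If $y\in H_0$, then $F\gamma_y$ runs beneath all of~$R$ and rises to~$F(y)$, so
$\ell(y)=0$. If $y\in H_1$, then $F\gamma_y$ runs beneath~$R$, around the bend,
and back above~$R$, before descending to~$F(y)$. In this case $\ell(y)$ is the
number of points of~$R$ to the right of~$F(y)$.

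Thus $L(\ol0)=0$ and $\ell\ge0$. If $x$ is not fixed, then its orbit has a
point $y\in H_1$ with $F(y)\in H_0$, and $\ell(y)>0$ because $R$ meets~$H_1$.
\end{proof}

\subsection{Changing one symbol}

For $x\in\Lambda$, let $f(x)=x_1x_2\ldots$ and $b(x)=x_{-1}x_{-2}\ldots$ be the
two sequences read outwards from the symbol~$x_0$. For a word~$u$, define
\[e(u)=\#\{x\in R\,:\,f(x)\succ\rib{u1}\text{ and }b(x)\succ\rib{\hat u0}\}.\]

\begin{lem}
\label{lem:flip}
Let $|u|=N-1$, and suppose that neither $p=\ol{u0}$ nor $p'=\ol{u1}$ lies
in~$R$. Then $L(p')-L(p)=e(u)$. If $e(u)=0$, then $p$ and~$p'$ are Nielsen
equivalent.
\end{lem}

\begin{proof}
Let $s$ be the point with the backward sequence of~$p$ and the forward sequence
of~$p'$. Let $\gamma$ run horizontally from $p$ to~$s$, and then vertically
to~$p'$. The forward sequences of these three points all begin with~$u$, so
$F^{N-1}\gamma$ again consists of a horizontal and a vertical segment in~$S$,
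the first of which now goes from $H_0$ to~$H_1$. Hence $F^N\gamma$ runs
horizontally from~$p$ to the right side of~$S$, around the bend, horizontally
back to $s'=F^N(s)$, and vertically to~$p'$ (Figure~\ref{fig:flip}). Both paths
avoid~$R$, being contained in the union of the unstable manifold of~$p$ and the
stable manifold of~$p'$.

Once retraced segments have been cancelled, the loop formed by these two paths
becomes a simple closed curve~$C$, which goes anticlockwise from $s$ around the
bend to~$s'$, and then vertically down to~$s$. The points $s$ and~$s'$ both have
forward sequence~$\rib{u1}$, and their backward sequences are $0\rib{\hat u0}$
and $1\rib{\hat u0}$. For $x\in R$, therefore, $F(x)$ lies inside~$C$ exactly
when
\[f(x)\succ\rib{u1}\qquad\text{and}\qquad
0\rib{\hat u0}\prec x_0\,b(x)\prec1\rib{\hat u0}.\]
Whatever the value of~$x_0$, the second condition says that
$b(x)\succ\rib{\hat u0}$. So $C$ surrounds $e(u)$ points of~$R$, and the first
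claim follows from~\eqref{eq:difference}. If $e(u)=0$ then $C$ is contractible
in~$X$, so that $F^N\gamma$ is homotopic to~$\gamma$.
\end{proof}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=0.8]
\fill[gray!20] (2.6,1)--(4,1) arc (-90:90:1)--(2.6,3)--cycle;
\draw[gray] (0,0) rectangle (4,4);
\draw (1.4,1)--(4,1) arc (-90:90:1)--(2.6,3)--(2.6,2.4);
\draw[very thick] (1.4,1)--(2.6,1)--(2.6,2.4);
\fill (1.4,1) circle (2pt) node[below] {$p$};
\fill (2.6,1) circle (2pt) node[below] {$s$};
\fill (2.6,2.4) circle (2pt) node[left] {$p'$};
\fill (2.6,3) circle (2pt) node[above] {$s'$};
\node[left] at (2.6,1.6) {$\gamma$};
\node[right] at (5,2) {$F^N\gamma$};
\node at (0.4,3.6) {$S$};
\end{tikzpicture}
\end{center}
\caption{The disk bounded by~$C$, drawn for an even word~$u$}
\label{fig:flip}
\end{figure}

\subsection{A condition for forcing}

Let $u_i=c_q\,i\,w$ and $v_j=w\,j\,c_q$, so that $\ol{u_i\,j}$ and
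$\ol{v_j\,i}$ both lie on~$P_{ij}$. Writing $L_{ij}$ for the linking number
of~$P_{ij}$, Lemma~\ref{lem:flip} gives
\begin{equation}
\label{eq:square}
L_{i1}-L_{i0}=e(u_i)\qquad\text{and}\qquad L_{1j}-L_{0j}=e(v_j).
\end{equation}
Define $E=e(u_0)+e(u_1)$ and $E'=e(v_0)+e(v_1)$.

\begin{thm}
\label{thm:forcing}
If $E>0$ and $E'>0$, then $R\ge P^w_q$. The converse is true provided that $N$
does not divide~$M$.
\end{thm}

\begin{proof}
Since $w$ is lone, the $P_{ij}$ are the only orbits of~$F$ of type~$\beta$. The
points of~$P_{ij}$ have index $\eta(-1)^{i+j}$, where the sign~$\eta$ does not
depend on $i$ or~$j$. By Theorem~\ref{thm:nielsen}, it is enough to show that
$F$ has a $\beta$-essential class if and only if $E$ and~$E'$ are both positive.

Suppose that $E=0$. For each~$i$, Lemma~\ref{lem:flip} shows that $\ol{u_i0}$
and $\ol{u_i1}$ are Nielsen equivalent, and hence so are their images under
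each power of~$F$. The $4N$ points of type~$\beta$ thus fall into pairs of
equivalent points with opposite indices, and no class is $\beta$-essential. If
$E'=0$, the same argument applies with the words~$v_j$.

Suppose now that $E>0$ and $E'>0$, and consider
\[\Theta(t)=t^{L_{00}}-t^{L_{01}}-t^{L_{10}}+t^{L_{11}}.\]
This polynomial could only vanish identically if $(L_{00},L_{11})$ were equal
to $(L_{01},L_{10})$ or to $(L_{10},L_{01})$, which by~\eqref{eq:square} would
mean that $E=0$ or $E'=0$. As $\Theta(1)=0$, it therefore has at least two
non-zero coefficients. Its exponents are positive by Lemma~\ref{lem:positive},
so some $t^k$ with $k\notin\{0,L(\ol1)\}$ has a coefficient $a\ne0$.

The sum of $\Index(K^\beta,F^N)$ over the classes~$K$ of linking number~$k$ is
$\eta Na$, so this index is non-zero for one of them. That class contains none
of the fixed points $o$, $\ol0$, and~$\ol1$ of~$F$, whose linking numbers are
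$0$, $0$, and~$L(\ol1)$. It is therefore $\beta$-essential.
\end{proof}

\subsection{From the forcing condition to $r^w$}

It remains to compare $E$ and~$E'$ with the quantities $\lambda=\lambda^w(R)$,
$\mu=\mu^w(R)$, and $\nu=\nu^w(R)$ of Definition~\ref{defn:rw}.

\begin{lem}
\label{lem:read}
If $q>r^w(R)$, then $E>0$ and $E'>0$. If $E>0$ and $E'>0$, then $q\ge r^w(R)$.
\end{lem}

\begin{proof}
It will be shown that
\begin{equation}
\label{eq:read}
q>\min(\lambda,\mu)\quad\implies\quad E>0\quad\implies\quad
q\ge\min(\lambda,\mu).
\end{equation}
Because $c_q$ is a palindrome, $e(u_i)$ counts the points $x\in R$ with
\[f(x)\succ\rib{c_q\,i\,w\,1}\qquad\text{and}\qquad
b(x)\succ\rib{\hw\,i\,c_q\,0}.\]
Let $\epsilon$ be the symbol for which $\hw\epsilon$ is even, and put
$s=\rib{c_q\,0\,\hw\,\epsilon}$. Then
$\rib{\hw\,\epsilon\,c_q\,0}=\hw\epsilon s$, and $q(s)=q$
by~\eqref{eq:heights}. By the definition of the unimodal order, a sequence~$b$
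satisfies $b\succ\hw\epsilon s$ if and only if either
\begin{enumerate}[i)]
\item $b$ begins with $\tilde z$, for some non-empty even initial subword~$z$
  of~$\hw\epsilon$; or
\item $b=\hw\epsilon b'$ with $b'\succ s$.
\end{enumerate}
Notice that~i) holds whenever $b$ begins with $\hw(1-\epsilon)$. Notice also
that $\hw\epsilon$ is the reverse of~${}^+w$, so that $b(x)$ satisfies~i)
precisely when $x_0$ is the last symbol of one of the occurrences which
define~$\mu$.

Recall that $q<q_w$. If $q>\mu$, there is therefore a point $x\in R$ such that
$q(f(x))<q$ and $b(x)$ satisfies~i). If $q>\lambda$, there is one such that
$q(f(x))<q$ and $b(x)=\hw\any b'$ with $q(b')<q$, so that $b(x)$ satisfies~i)
or~ii). In both cases $f(x)\succ\rib{c_q\,\epsilon\,w\,1}$
by~\eqref{eq:monotone} and~\eqref{eq:heights}. Hence $x$ is counted
by~$e(u_\epsilon)$, and $E>0$.

Conversely, if $x$ is counted by some~$e(u_i)$, then $q(f(x))\le q$ and
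\[b(x)\succ\rib{\hw\,i\,c_q\,0}\succeq\hw\epsilon s.\]
If $b(x)$ satisfies~i) then $\mu\le q$. If it satisfies~ii) then $q(b')\le q$,
and so $\lambda\le q$. This proves~\eqref{eq:read}.

Similarly, $e(v_j)$ counts the points with $b(x)\succ\rib{c_q\,j\,\hw\,0}$ and
$f(x)\succ\rib{w\,j\,c_q\,1}$. Exchanging $f$ with~$b$ and $w$ with~$\hw$ in the
argument, and taking $s=\rib{c_q\,1\,w\,\epsilon}$, gives~\eqref{eq:read} with
$E'$ and~$\nu$ in place of $E$ and~$\mu$. The lemma follows, since
$r^w(R)=\max(\min(\lambda,\mu),\min(\lambda,\nu))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$ be any horseshoe orbit. If $R$ is a fixed point then $r^w(R)=q_w$, and
the identity map shows that $R$ forces no~$P^w_q$. It can therefore be assumed
that $R$ has period $M\ge2$.

Suppose that $q\in\Q^w$ and $q>r^w(R)$. Then $R\ge P^w_q$: this is trivial if
the two braid types are equal, and otherwise follows from Lemma~\ref{lem:read}
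and Theorem~\ref{thm:forcing}.

Next let $q<q'$ be elements of~$\Q^w$. The occurrence of $0w0$ after~$c_q$ in
the orbit of code $c_q0w0$ shows, by~\eqref{eq:heights}, that
$r^w(P^w_q)\le\lambda^w(P^w_q)\le q<q'$. Hence $P^w_q\ge P^w_{q'}$ by the
previous paragraph. These braid types are distinct because $w$ is lone, so
$P^w_{q'}\not\ge P^w_q$. This proves~a).

Finally, suppose that $q\in\Q^w$ and $q<r^w(R)$. Using Lemma~\ref{lem:dense},
choose $q'\in\Q^w$ with $q<q'<r^w(R)$ such that $P^w_{q'}$ has period greater
than~$M$. Lemma~\ref{lem:read} and Theorem~\ref{thm:forcing}, applied to~$q'$,
give $R\not\ge P^w_{q'}$. Since $P^w_q\ge P^w_{q'}$, it follows that $R\not\ge
P^w_q$. The formula for $r^w(R)$ as a supremum is now a consequence of the
density of~$\Q^w$ in~$(0,q_w)$.
\end{proof}

\section{An example at the threshold}
\label{sec:example}

Theorem~\ref{thm:forcing} applies equally when $q=r^w(R)$, and it then settles
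whether $R\ge P^w_q$ as long as $N$ does not divide~$M$.

For example, let $w$ be the empty decoration, which is lone~\cite{Stars} and
has scope~$1/3$, and let $R$ have code $10001010$. Then $r^w(R)=1/4$. The
orbits $P^w_{1/4}$ have codes $10001\,i\,j$ and prime period~$7$, so
$1/4\in\Q^w$. Counting gives $e(u_0)=e(v_0)=1$ and $e(u_1)=e(v_1)=0$, and hence
$R\ge P^w_{1/4}$. As a check, the formula in the proof of
Lemma~\ref{lem:positive} gives $L_{00}=13$ and $L_{01}=L_{10}=L_{11}=14$, in
agreement with~\eqref{eq:square}. Here $\Theta(t)=t^{13}-t^{14}$, while
$L(\ol1)=21$.

\end{document}
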